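\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conditions}[theorem]{Conditions}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GTwo}{\mathrm{G}_2}
\newcommand{\Gtf}{\mathcal{G}_2^{\mathrm{tf}}(M)}
\newcommand{\Diffo}{\mathrm{Diff}(M)_0}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\EH}{\mathcal{EH}}
\newcommand{\vol}{\mathrm{vol}}

\title{Cup Products Detect Two-Spheres in $\GTwo$-Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley, Goette and Hertl proved that the second homotopy group of the moduli space of Joyce's first $\GTwo$-manifold has at least $3^{12}$ elements, and Hertl later showed that it contains $\Z^{12}$. We give a short proof of the stronger statement. If a family of $\GTwo$-manifolds over $S^2$ is null-homotopic in the moduli space, then the real cohomology ring of the fibre lifts to the total space. For twisted Kummer constructions, two cup product relations rule this out.
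\end{abstract}

\maketitle

\section{Introduction}

Joyce \cite{J1} obtained the first closed manifold $M$ with holonomy $\GTwo$ by resolving the twelve singular three-tori of a flat orbifold with Eguchi--Hanson spaces. He also showed that the \emph{moduli space}
\[
 \Mod=\Gtf/\Diffo
\]
of torsion-free $\GTwo$-structures up to isotopy is locally diffeomorphic to $H^3(M;\R)$. Crowley, Goette and Hertl \cite[Theorem~A]{CGH} discovered that $\Mod$ has a component that is not aspherical: they found $3^{12}$ elements in its second homotopy group. Hertl \cite{H} improved this to a free abelian subgroup of rank twelve. The purpose of this article is to give a simpler proof of these results.

\begin{thmx}\label{A}
For Joyce's first example $(M,\varphi_{\mathrm{Joyce}})$, the group $\pi_2(\Mod,[\varphi_{\mathrm{Joyce}}])$ contains $\Z^{12}$. In particular, it has at least $3^{12}$ elements.
\end{thmx}

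The spheres in question come from $M$-bundles over $S^2$. The difficulty is that $\Diffo$ is not known to act freely, so a null-homotopy in $\Mod$ does not obviously extend such a bundle over the three-ball. It does, however, give a family of quotients of $M$ by finite subgroups of $\Diffo$, and real cohomology cannot tell these quotients from $M$. This yields the following criterion.

\begin{thmx}[Splitting Theorem]\label{B}
Let $M$ be a closed, connected seven-manifold with $b_1(M)=0$, and let $M\to E\to S^2$ be a smooth fibre bundle with a fibrewise torsion-free $\GTwo$-structure. If the induced map $S^2\to\Mod$ is null-homotopic, then the restriction $H^*(E;\R)\to H^*(M;\R)$ has a right inverse that is a homomorphism of graded algebras.
\end{thmx}

Let us sketch how Theorem~\ref{A} follows. Each of the twelve resolutions depends on a unit vector in $\R^3$, so Joyce's construction gives a map $(S^2)^{12}\to\Mod$. The classes $a_i\in H^2(M;\R)$ dual to the exceptional sets satisfy $a_ia_j=0$ for $i\ne j$, and $a_i^3=0$. Over a sphere of multidegree $(d_1,\dots,d_{12})$, the first relation forces a multiplicative lift of $a_i$ to be the class $u_i$ dual to the fibrewise exceptional set. But $u_i^3$ is dual to $\pm 8d_i$ times a homologically non-trivial three-torus, so the second relation forces $d_i=0$.

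The bundles we use are those of \cite{CGH}, and the underlying family of Eguchi--Hanson spaces goes back at least to Kronheimer \cite{K}. In \cite{CGH} the bundles are distinguished by a Pontryagin class modulo $3$. That real homotopy theory detects them, given a suitable second singular component, is the insight of \cite{H}, where it is proved with derivations of Sullivan models. Both articles reach $\Mod$ through the homotopy quotient and the Orbit Comparison Theorem of \cite{CGH}, which rests on a strengthened slice theorem. We use no result of either article. Theorem~\ref{B}, which needs only properness of the action and finiteness of its stabilisers, replaces the homotopy quotient and the slice theorem. The two relations above replace the Pontryagin classes and the Sullivan models.

That finite stabilisers are invisible to real cohomology is a familiar principle for coarse moduli spaces. For the same finite ambiguity in hyperk\"ahler geometry, see Looijenga \cite{Lo}. Our analysis is Joyce's iteration \cite[Chapter~11]{J2}, run in a single Sobolev norm after rescaling; uniform Sobolev estimates are used in a similar way by Donaldson \cite{D} and Langlais \cite{La}. Continuity in the parameter follows from uniqueness, so we need not study how the Laplacian depends on the metric.

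\medskip\noindent
\textbf{Outline of the Paper:}
Section~\ref{S:prelim} states the classical results that we quote, and Section~\ref{S:split} proves Theorem~\ref{B}. Section~\ref{S:EH} describes the family of Eguchi--Hanson spaces, which is glued into the orbifold in Section~\ref{S:bundles}. In Section~\ref{S:detect} we prove Theorem~\ref{A} for a larger class of Kummer constructions.

\section{Preliminaries}\label{S:prelim}

The material in this section is standard; see \cite[Chapter~10]{J2}. Throughout, $M$ is a closed, connected seven-manifold. Spaces of tensors and of diffeomorphisms carry the $C^\infty$-topology, and cohomology has real coefficients.

On $\R^7=\R^3\oplus\R^4$ we use the model form $\varphi_0=dx^{123}-\sum_{k=1}^3dx^k\wedge\omega_k$, where
\[
 \omega_1=dx^{45}+dx^{67},\qquad \omega_2=dx^{46}-dx^{57},\qquad \omega_3=dx^{47}+dx^{56}.
\]
A $\GTwo$-structure is a three-form $\varphi$ that is linearly equivalent to $\varphi_0$ at each point. It determines a metric $g_\varphi$, an orientation and a four-form $\Theta(\varphi)=*_\varphi\varphi$. It is \emph{torsion-free} if $\varphi$ and $\Theta(\varphi)$ are closed.

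For a small three-form $\xi$, define $F(\xi)$ by $\Theta(\varphi+\xi)=\Theta(\varphi)+D_\varphi\Theta(\xi)-F(\xi)$. This is a smooth pointwise function of $\varphi$ and $\xi$ that vanishes to second order at $\xi=0$. Given another three-form $\psi$, put
\[
 N(\xi)=\psi+\tfrac13\langle\xi,\varphi\rangle\,\psi-*F(\xi).
\]
Here and below, norms, $*$ and $d^*$ refer to $g_\varphi$.

\begin{theorem}[Joyce {\cite[Theorem~10.3.7]{J2}}]\label{T:Joyce}
There is a universal $\varepsilon>0$ with the following property. Let $\varphi$ be a closed $\GTwo$-structure on $M$, and let $\psi$ be a three-form with $d^*\psi=d^*\varphi$ and $\|\psi\|_{C^0}\le\varepsilon$. If a smooth three-form $\xi$ satisfies
\begin{equation}\label{E:Joyce}
 \xi\text{ is exact},\qquad \|\xi\|_{C^0}\le\varepsilon,\qquad d^*\xi=d^*N(\xi),
\end{equation}
then $\varphi+\xi$ is a torsion-free $\GTwo$-structure.
\end{theorem}

Joyce writes $\xi=d\eta$ and has $\Delta\eta$ on the left of the equation; take $\eta$ coclosed to pass to his formulation. We shrink $\varepsilon$ so that the pointwise derivative of $N$ satisfies $|D_\xi N|\le\frac12$ whenever $|\psi|,|\xi|\le\varepsilon$. Then \emph{\eqref{E:Joyce} has at most one solution}. Indeed, exact forms are orthogonal to coclosed ones, so two solutions satisfy
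\[
 \|\xi-\xi'\|_{L^2}^2=\langle \xi-\xi',N(\xi)-N(\xi')\rangle_{L^2}\le\tfrac12\|\xi-\xi'\|^2_{L^2}.
\]

We need two facts about the action of $\Diffo$.
\begin{itemize}
\item[(D1)] If $g_k\to g$ and $f_k^*g_k\to g'$ are convergent sequences of Riemannian metrics, with $f_k\in\Diffo$, then a subsequence of $(f_k)$ converges in $\Diffo$. This is Ebin's properness theorem \cite{E}.
\item[(D2)] If $b_1(M)=0$, then each $\varphi\in\Gtf$ has finite stabiliser. Indeed, $g_\varphi$ is Ricci-flat, so its Killing fields are parallel by Bochner's theorem. They vanish as $b_1(M)=0$, so the compact Lie group of isometries is finite.
\end{itemize}

Finally, let $E\to B$ be a smooth fibre bundle over a simply connected manifold, with fibre $M$ over the base point. Transporting the identity of $M$ along paths singles out an isotopy class of diffeomorphisms $f\colon M\to E_b$ for each $b\in B$. We call these diffeomorphisms \emph{markings}. A \emph{fibrewise torsion-free $\GTwo$-structure} consists of torsion-free structures $\varphi_b$ on the fibres $E_b$ that are continuous in $b$ in local trivialisations. It induces the continuous map
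\[
 c\colon B\to\Mod,\qquad c(b)=[f^*\varphi_b]\quad\text{for any marking $f$ of $E_b$}.
\]

\section{The Splitting Theorem}\label{S:split}

In this section we use sheaf cohomology, which agrees with singular cohomology on manifolds. We recall three of its properties from \cite[Chapters~II and~IV]{Br}.
\begin{itemize}
\item[(C1)] A class on a metrisable space that vanishes on a closed subset vanishes on a neighbourhood of that subset.
\item[(C2)] If a finite group $I$ acts on $M$, then pullback identifies $H^*(M/I)$ with $H^*(M)^I$.
\item[(C3)] Let $\pi\colon W\to D$ be a continuous map of compact Hausdorff spaces. The sheaf $\mathcal H^q$ associated to $U\mapsto H^q(\pi^{-1}U)$ has stalks $H^q(\pi^{-1}(p))$, and there is the Leray spectral sequence $H^k(D;\mathcal H^q)\Rightarrow H^{k+q}(W)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{B}]
Extend $c\colon S^2\to\Mod$ over the closed three-ball $D$, and set
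\[
 Q=\{(p,\varphi)\in D\times\Gtf : c(p)=[\varphi]\},\qquad W=(Q\times M)/\Diffo,
\]
where $f$ acts by $(p,\varphi,m)\mapsto(p,f^*\varphi,f^{-1}(m))$. The projection $Q\to D$ is open, being a pullback of the open map $\Gtf\to\Mod$, and its fibres are the orbits. Thus $D=Q/\Diffo$. Let $\pi\colon W\to D$ be the projection. For $x\in Q$, define $j_x\colon M\to W$ by $j_x(m)=[x,m]$. We claim that $j_x^*$ is an isomorphism.

By (D1), the orbit relation on $Q\times M$ is closed, so $W$ is Hausdorff. Hence, for $x=(p,\varphi)$, the map $j_x$ induces a homeomorphism $M/I\to\pi^{-1}(p)$, where $I$ is the stabiliser of $\varphi$. This group is finite by (D2), and it acts trivially on $H^*(M)$ because it lies in $\Diffo$. By (C2),
\begin{equation}\label{E:stalk}
 j_x^*\colon H^*(\pi^{-1}(p))\xrightarrow{\ \cong\ }H^*(M).
\end{equation}
Since $M$ is compact, $Q\times M\to Q$ is a closed map, and therefore so is $\pi$. As $D$ and the fibres of $\pi$ are compact, $W$ is compact, and (C3) applies.

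Let $U\subseteq D$ be open with preimage $Q_U\subseteq Q$, and let $z\in H^q(\pi^{-1}U)$. The function $x\mapsto j_x^*z\in H^q(M)$ is locally constant on $Q_U$. Indeed, the pullbacks of $z$ and of $j_x^*z$ to $Q_U\times M$ agree on $\{x\}\times M$. By (C1) and compactness of $M$, they agree on $O\times M$ for a neighbourhood $O$ of $x$. The function is also invariant, since $j_{x\cdot f}=j_x\circ f$ is homotopic to $j_x$. It therefore descends to a locally constant function $U\to H^q(M)$.

This defines a morphism from $\mathcal H^q$ to the constant sheaf $H^q(M)$, which is an isomorphism by \eqref{E:stalk}. Since $D$ is contractible, the Leray spectral sequence shows that $j_x^*\colon H^*(W)\to H^*(M)$ is an isomorphism, as claimed.

Now define $\tau\colon E\to W$ on the fibre $E_b$ by $\tau(f(m))=[b,f^*\varphi_b,m]$, where $f$ is a marking. This does not depend on $f$, and local trivialisations show that $\tau$ is continuous. Its restriction to the fibre over the base point $b_0$ is $j_x$ with $x=(b_0,\varphi_{b_0})$. So $\tau^*\circ(j_x^*)^{-1}$ is the required right inverse.
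\end{proof}

\section{The Family of Eguchi--Hanson Spaces}\label{S:EH}

\subsection{Topology}
For $v\in S^2\subset\R^3$, the form $\omega_v=\sum v_k\omega_k$ is the K\"ahler form of an orthogonal complex structure $I_v$ on $\R^4$. If $(v,w,w')$ is a positive orthonormal basis of $\R^3$, then $\omega_w+\mathrm i\,\omega_{w'}$ is a complex volume form for $I_v$.

Let $V\to S^2$ be the complex vector bundle with fibres $(\R^4,I_v)$. Let $Z=\mathbb P(V)$, with tautological line bundle $L$, and let $\EH$ be the total space of $L^{\otimes2}\to Z$. The squaring map $L\to L^{\otimes 2}$ gives an identification
\begin{equation}\label{E:ends}
 \EH\setminus Z= S^2\times\bigl((\R^4\setminus0)/{\pm1}\bigr).
\end{equation}
The fibre $EH_v$ of $\EH\to S^2$ is the blow-up of $(\R^4,I_v)/{\pm1}$ at the origin.

\begin{lemma}[cf.\ {\cite[Section~4.2]{CGH}}]\label{L:numbers}
Let $h\colon S^2\to S^2$ be smooth of degree $d$. On the four-manifold $h^*Z$, let $e$ be the Euler class of $L^{\otimes2}$, and let $y$ be the pullback of the orientation class of the base. Then
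\[
 \int_{h^*Z}e\,y=-2\qquad\text{and}\qquad\int_{h^*Z}e^2=\pm8d.
\]
\end{lemma}

\begin{proof}
Taking real parts identifies $\Lambda^2_{\mathbb C}V_v^*$ with $\{\omega_w:w\perp v\}\cong T_vS^2$. Hence $c_1(h^*V)=\pm2d\,y$. The class $\ell=c_1(L)$ satisfies $\int\ell y=-1$ and $\ell\,(c_1(h^*V)-\ell)=c_2(h^*V)=0$. So $\int\ell^2=\pm2d$, and $e=2\ell$ gives the result.
\end{proof}

\subsection{Geometry}
Let $r$ be the radius on $\R^4$ and put $\theta_v=\frac12\iota_{r\partial_r}\omega_v$, so that $d\theta_v=\omega_v$. For $t>0$, the forms
\[
 d\bigl(\sqrt{1+t^4/r^4}\;\theta_v\bigr),\qquad\omega_w,\qquad\omega_{w'}
\]
extend to a hyperk\"ahler triple on $EH_v$. Its metric is the asymptotically locally Euclidean metric of Eguchi and Hanson, and changing $t$ only rescales it up to isometry; see \cite{EH} or \cite[Section~7.2]{J2}.

Fix $\zeta>0$ and a cut-off function $\chi(r)$ that is $1$ for $r\le\zeta/2$ and vanishes on a neighbourhood of $\{r\ge\zeta\}$. Set
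\[
 \omega_v^t=\omega_v+d\Bigl(\chi(r)\bigl(\sqrt{1+t^4/r^4}-1\bigr)\theta_v\Bigr).
\]
This closed form is the Eguchi--Hanson form for $r\le\zeta/2$ and equals $\omega_v$ near $r=\zeta$. Moreover,
\begin{equation}\label{E:t4}
 \omega^t_v-\omega_v=O(t^4)\quad\text{in every $C^k$-norm on }\{\zeta/4\le r\le\zeta\}.
\end{equation}
(One may cut off the K\"ahler potential instead, as in \cite{J1}. The resulting form has the same properties, and nothing below changes.)

Let $T^3$ be a flat torus, and regard $v,w,w'$ as parallel one-forms on it. On $T^3\times EH_v$ we have Joyce's closed forms
\begin{equation}\label{E:forms}
\begin{split}
 \varphi_v^t&=dx^{123}-v\wedge\omega_v^t-w\wedge\omega_w-w'\wedge\omega_{w'},\\
 \vartheta_v^t&=\tfrac12\,\omega_v^t\wedge\omega^t_v-w\wedge w'\wedge\omega_v^t-w'\wedge v\wedge\omega_w-v\wedge w\wedge\omega_{w'}.
\end{split}
\end{equation}
They are unchanged when $(w,w')$ is rotated. They depend smoothly on $v$, because the construction on $\R^3\times\EH$ is equivariant under $\mathrm{SO}(4)$, which acts transitively on $S^2$. Near $r=\zeta$ they equal $\varphi_0$ and $\Theta(\varphi_0)$. For $r\le\zeta/2$, the form $\varphi^t_v$ is the torsion-free product structure and $\vartheta^t_v=\Theta(\varphi^t_v)$.

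\section{Bundles of Kummer Constructions}\label{S:bundles}

\subsection{Gluing}
Let $\Gamma$ be a finite group of automorphisms of a flat torus $(T^7,\varphi_0)$, and let $S$ be the singular set of $T^7/\Gamma$. We consider resolutions $M$ of the following kind.

\begin{conditions}\label{Cond}
\leavevmode
\begin{enumerate}
\item The components of $S$ have disjoint neighbourhoods isomorphic, with their flat $\GTwo$-structures, to $(T^3\times B^4_\zeta/{\pm1})/K$. Here $K$ is a finite group, depending on the component, that acts freely on $T^3$ and preserves a pair $\pm v$ of unit vectors. The manifold $M$ is obtained by replacing these neighbourhoods with the regions $\{r<\zeta\}$ of $(T^3\times EH_v)/K$.
\item $b_1(M)=0$.
\item The number $n$ of components with $K=\{1\}$ is at least two.
\end{enumerate}
\end{conditions}

Joyce's first example is simply connected and has twelve components, all with $K=\{1\}$; see \cite{J1} or \cite[Section~12.2]{J2}. It therefore satisfies these conditions with $n=12$.

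At a component with $K=\{1\}$, every $v\in S^2$ is allowed. Put $B=(S^2)^n$, and let $b_0\in B$ be the choice that defines $M$. Start from $B\times\bigl((T^7/\Gamma)\setminus S\bigr)$. At the $i$-th component with $K=\{1\}$, use \eqref{E:ends} to glue in the region $\{r<\zeta\}$ of $T^3\times\mathrm{pr}_i^*\EH$. Resolve any other components as in $M$, independently of $b\in B$. The result is a proper submersion $\mathcal E\to B$, and hence a smooth fibre bundle, with fibre $M$ over $b_0$.

The forms \eqref{E:forms} are invariant under the groups $K$, since $\omega^t_{-v}=-\omega^t_v$. Extending them by $\varphi_0$ and $\Theta(\varphi_0)$ gives closed forms $\varphi_b^t$ and $\vartheta_b^t$ on $\mathcal E_b$ that are smooth in $b$. By \eqref{E:t4}, $\varphi^t_b$ is a $\GTwo$-structure for small $t$. The form
\[
 \psi_b^t=\varphi_b^t-*\vartheta_b^t
\]
satisfies $d^*\psi_b^t=d^*\varphi_b^t$. It is supported in the regions $\{\zeta/2\le r\le\zeta\}$, where it is $O(t^4)$ in every $C^k$-norm, uniformly in $b$.

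\subsection{Removing the Torsion}

\begin{prop}\label{P:perturb}
For all sufficiently small $t$ and all $b\in B$, problem \eqref{E:Joyce} for $(\varphi_b^t,\psi_b^t)$ has a unique smooth solution $\xi_b$. The forms $\varphi_b^t+\xi_b$ constitute a fibrewise torsion-free $\GTwo$-structure on $\mathcal E$.
\end{prop}

\begin{proof}
The problem is scale invariant, so we may work with $\varphi=t^{-3}\varphi_b^t$ and $\psi=t^{-3}\psi_b^t$. This multiplies lengths by $t^{-1}$. The regions $\{r\le\zeta/2\}$ become pieces of $(t^{-1}T^3\times EH_v)/K$, with the Eguchi--Hanson metric of parameter $1$. Outside the regions $\{r<\zeta/4\}$, we have $\varphi^t_b\to\varphi_0$ smoothly as $t\to0$, even before rescaling. Hence the injectivity radius of $g_\varphi$ is bounded below, and the curvature, $\varphi$ and each of their covariant derivatives are bounded, uniformly in $t$ and $b$.

Write $\|\cdot\|$ for the Sobolev $L^2_5$-norm of $g_\varphi$. The Sobolev embedding and multiplication theorems in dimension seven, and the elliptic estimate for $d+d^*$, give
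\begin{gather*}
 \|\xi\|_{C^{1,1/2}}\le C\|\xi\|,\qquad \|\xi\otimes\xi'\|\le C\|\xi\|\,\|\xi'\|,\\
 \|\xi\|\le C\bigl(\|d\xi\|_{L^2_4}+\|d^*\xi\|_{L^2_4}+\|\xi\|_{L^2}\bigr).
\end{gather*}
Here and below $C$ is independent of $t$ and $b$, because these estimates follow from their local versions on a cover of bounded multiplicity by balls of fixed radius.

\emph{Existence.} Let $P$ be the $L^2$-orthogonal projection onto the exact three-forms in the Hodge decomposition. We have $dP\xi=0$, $d^*P\xi=d^*\xi$ and $\|P\xi\|_{L^2}\le\|\xi\|_{L^2}$, so the third estimate gives $\|P\xi\|\le C\|\xi\|$. Since $F$ is smooth and vanishes to second order, the chain rule and the Sobolev estimates give
\[
 \|PN(\xi)-PN(\xi')\|\le C\bigl(\|\psi\|+\|\xi\|+\|\xi'\|\bigr)\|\xi-\xi'\|
\]
whenever $\|\xi\|$ and $\|\xi'\|$ are below a fixed constant. The form $\psi$ and its derivatives are $O(t^4)$ pointwise, and the volume is $O(t^{-7})$. Therefore $\|\psi\|$ and $\|PN(0)\|=\|P\psi\|$ are $O(t^{1/2})$. For small $t$, the map $PN$ is thus a contraction of the ball $\{\|\xi\|\le t^{1/4}\}$ into itself, and its fixed point $\xi_b$ solves \eqref{E:Joyce}.

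\emph{Regularity.} Fix $t$, and trivialise $\mathcal E$ over a closed ball in $B$. The forms $\xi_b$ are bounded in $C^{1,1/2}$ and solve the first order quasilinear system
\[
 d\xi=0,\qquad d^*(\xi-N(\xi))=0.
\]
Its symbol at a unit covector $\nu$ is $\sigma\mapsto\bigl(\nu\wedge\sigma,\,-\iota_\nu(\sigma-D_\xi N(\sigma))\bigr)$. This differs from an isometric embedding by at most $\frac12$, so it is uniformly injective. A $C^{k,1/2}$-bound on $\xi_b$ bounds the coefficients of the system in $C^{k,1/2}$. Schauder theory, applied after composing with the formal adjoint, then bounds $\xi_b$ in $C^{k+1,1/2}$. Thus the $\xi_b$ are smooth and bounded in every $C^k$, uniformly in $b$. By Theorem~\ref{T:Joyce}, the perturbed structures are torsion-free.

\emph{Continuity.} Let $b_k\to b$. By Arzel\`a--Ascoli, every subsequence of $(\xi_{b_k})$ has a further subsequence that converges in $C^\infty$. The limit solves \eqref{E:Joyce} at $b$, so it equals $\xi_b$ by the uniqueness shown in Section~\ref{S:prelim}. Hence $\xi_{b_k}\to\xi_b$.
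\end{proof}

Fix a small $t$, and let $c\colon B\to\Mod$ be the induced map. Joyce's torsion-free structure $\varphi_{\mathrm{Joyce}}$ on $M$ is constructed by solving \eqref{E:Joyce} at $b_0$; see \cite[Sections~11.6--11.8]{J2}. By uniqueness, $c(b_0)=[\varphi_{\mathrm{Joyce}}]$.

\section{Cup Products in the Bundles}\label{S:detect}

Theorem~\ref{A} is the special case of the next result in which $M$ is Joyce's first example.

\begin{theorem}\label{T:general}
If $M$ satisfies Conditions~\ref{Cond}, then
\[
 c_*\colon\Z^n=\pi_2(B,b_0)\longrightarrow\pi_2(\Mod,[\varphi_{\mathrm{Joyce}}])
\]
is injective.
\end{theorem}

\begin{proof}
Represent an element of the kernel by a smooth based map $h=(h_1,\dots,h_n)\colon S^2\to B$. Put $d_i=\deg h_i$ and $E=h^*\mathcal E$. By Theorem~\ref{B}, restriction to the fibre has a multiplicative right inverse $s\colon H^*(M)\to H^*(E)$.

The closed, oriented nine-manifold $E$ contains the disjoint submanifolds $T^3\times Z_i$, where $Z_i=h_i^*Z$. Their normal bundles are the pullbacks of $L^{\otimes2}$. Let $u_i\in H^2(E)$ be Poincar\'e dual to $T^3\times Z_i$. On this submanifold, $u_i$ restricts to the Euler class $e_i\in H^2(Z_i)$ of Lemma~\ref{L:numbers}, and on the others it restricts to zero. The classes $a_i=u_i|_M$ satisfy
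\[
 a_ia_j=0\quad(i\ne j)\qquad\text{and}\qquad a_i^3=0.
\]
The first relation holds by disjointness, and the second because $b_6(M)=b_1(M)=0$.

By the Wang sequence, the kernel of $H^2(E)\to H^2(M)$ is spanned by the pullback $y$ of the orientation class of $S^2$. So $s(a_i)=u_i+\lambda_iy$ for some $\lambda_i\in\R$. Since $n\ge2$, we can choose $j\ne i$. Using $y^2=0$ and Lemma~\ref{L:numbers}, we obtain from the first relation
\[
 0=\int_{\{\mathrm{pt}\}\times Z_j}s(a_i)\,s(a_j)=\int_{Z_j}\lambda_iy\,(e_j+\lambda_jy)=-2\lambda_i .
\]
Hence $s(a_i)=u_i$, and the second relation gives $u_i^3=0$.

Now let $\Phi=s([\varphi^t_{b_0}])\in H^3(E)$, and choose $z\in Z_i$ over the base point. The torus $T^3\times\{z\}$ lies in $M$, and \eqref{E:forms} shows that $\Phi$ integrates to $\vol(T^3)$ over it. By Lemma~\ref{L:numbers},
\[
 0=\int_Eu_i^3\,\Phi=\int_{T^3\times Z_i}e_i^2\,\Phi=\pm8d_i\,\vol(T^3).
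\]
Thus $d_i=0$ for every $i$, so $h$ is null-homotopic.
\end{proof}

\begin{rem}
The map $c$ comes from a fibre bundle, so it factors through the homotopy quotient $\Gtf/\!\!/\Diffo$. Hence $\Z^n$ also embeds in the second homotopy group of that space, which recovers \cite[Theorem~D]{CGH}.
\end{rem}

\begin{rem}
Unlike \cite[Theorem~A]{H}, Theorem~\ref{T:general} requires neither that $M$ be simply connected nor that each singular torus have a partner spanning the same line in homology. It does not cover Kummer constructions with $n=1$, for which \cite{CGH} finds three elements. The number three is nevertheless visible in our computation. If $E$ is a trivial bundle, then $s$ can be defined over $\Z$, so $\lambda_i\in\Z$. The relation $a_i^3=0$ alone then gives $\pm8d_i=6\lambda_i$, so $3$ divides $d_i$.
\end{rem}

\end{document}
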